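# Tails of the Transmittance and Reflectance Distributions of an Amplifying Random Waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** The upper tail of the distribution of the transmittance $T$ of an amplifying random waveguide is expressed, up to constant factors, through the statistics of the dual absorbing waveguide. The result holds for any number of modes and any strength of disorder and gain, uniformly in the length $L$, and does not use the random phase approximation. For large $L$ the probability of $T>x$ is of order $L\langle T\rangle_{\rm abs}/x$, starting from exponentially small $x$. All moments of order $m<1$ are comparable to those for absorption, and their divergence as $m\to1$ is determined. For one mode and weak scattering, the amplitudes of the tails of $T$ and of the reflectance are calculated exactly at every $L$.

---

Gain, like absorption, makes a long disordered waveguide opaque and strongly affects its reflection [1]–[5]. Paasschens, Misirpashaev and Beenakker showed that the localization length is the same in the two cases for any number of modes $N$ [4]. That statement concerns typical realizations. Freilikher, Pustilnik and Yurkevich [6] found that rare ones break the symmetry. For a thick single-mode layer, and in the random phase approximation (RPA), they obtained inverse-square tails for the distributions of $T$ and of the reflectance $R$, so that moments of order $m\ge1$ diverge. The weight of the tail of $T$ was not determined. Later work has treated reflection outside the RPA [7], simulated multimode transmission with gain [8], and obtained resonance densities and stationary admittance distributions at complex energy [9]. To our knowledge the tail of $T$ has not been derived beyond the RPA, or for $N>1$, where the Fokker–Planck equation for the transmission and reflection eigenvalues is not closed [5]. In this Letter we obtain the whole upper tail in this generality.

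Let the vector $u(z)$ of $N$ mode amplitudes satisfy

$$u''+\left[K^2+V(z)\mp i\Gamma\right]u=0,\qquad 0<z<L, \tag{1}$$

with $V=\Gamma=0$ outside the layer. Here $K$ is a positive diagonal matrix of wave numbers and $\Gamma>0$. The upper sign describes gain and the lower sign absorption. The real symmetric matrix $V(z)$ is a Gaussian white noise with an arbitrary nondegenerate covariance. For $N=1$ this is the wave equation of Ref. [6].

The amplitudes of the left- and right-moving waves are $a_\mp=(K^{1/2}u\pm iK^{-1/2}u')/2$. The transfer matrix $M$ of the *absorbing* layer acts on $(a_-,a_+)$ and belongs to $G=Sp(2N,\mathbb C)$. With $\Sigma={\rm diag}(1,-1)$, the flux $a^\dagger\Sigma a$ grows at the rate $\Gamma|u|^2$, so that $M^\dagger\Sigma M>\Sigma$. Complex conjugation turns absorption into gain and interchanges $a_-$ and $a_+$. Labelling gain by $+$ and absorption by $-$, we therefore have, in terms of the $N\times N$ blocks of $M$,

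$$t_-=M_{11}^{-1},\qquad t_+^*=M_{22}^{-1},\qquad r_+^*=M_{12}M_{22}^{-1}. \tag{2}$$

We put $T_\pm=N^{-1}{\rm tr}\,t_\pm t_\pm^\dagger$ and $R_+=N^{-1}{\rm tr}\,r_+r_+^\dagger$. As in Refs. [4]–[6], the problem is linear and stationary, and realizations above the laser threshold are not removed from the ensemble (see [10] for the physical limitations of this description).

How much of the statistics of $T_+$ is fixed by that of $T_-$? Choose a unit of length and any $L_0>0$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants. These constants, and those denoted $c$ and $C$, may depend on the parameters of Eq. (1) and on $L_0$, but not on $L\ge L_0$ or on $x$. Define

$$\Phi_\lambda(y)=y\left[1+\min\left(\lambda,\ln\frac1y\right)\right]\ \ (y\le1),\qquad \Phi_\lambda(y)=1\ \ (y\ge1).$$

Our main result is

$${\rm Prob}(T_+>x)\asymp\left\langle\Phi_L(T_-/x)\right\rangle\quad\text{for all }x>0, \tag{3}$$

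$${\rm Prob}(R_+>x)\asymp 1/x\quad\text{for all }x\ge1. \tag{4}$$

In particular, the moments of $T_+$ and $R_+$ of order $m\ge1$ are infinite *at every length, however small*.

To prove Eqs. (3) and (4) we cut a slice of thickness $\ell=L_0/2$ from each end of the layer. Then $M=g_2M_0g_1$ with independent factors. We first average over the slices at a fixed interior $M_0$. The use of a local average to regularize a Green function follows the fractional moment method of Aizenman and Molchanov [11]. Here the average has to be over complex variables, and it has to give a lower bound as well.

In terms of its transmission matrix $t$ and its symmetric reflection matrices $r,r'$, the interior has the factorization

$$M_0=\begin{pmatrix}1&0\\ r&1\end{pmatrix}\begin{pmatrix}t^{-1}&0\\0&t^T\end{pmatrix}\begin{pmatrix}1&-r'\\0&1\end{pmatrix}. \tag{5}$$

The operator norms of $r$, $r'$ and $t$ are at most one. Put $\tau=\|t\|$. The triangular factors and their inverses have norm at most 2, so the $N$th singular value of $M_0$ lies between $1/(4\tau)$ and $4/\tau$. The same relation holds between $M$ and $\|t_-\|$. Since $\|g^{-1}\|=\|g\|$ on $G$, it follows that

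$$c\,(\|g_1\|\|g_2\|)^{-2}\le T_-/\tau^2\le C\,(\|g_1\|\|g_2\|)^{2}. \tag{6}$$

Gronwall's inequality for the linear equation (1) also gives $\langle\|M\|^n\rangle\le C_ne^{C_nL}$ for every $n$.

Two properties of a slice are needed. For any $\ell>0$ its transfer matrix has a smooth density $p_\ell$ with respect to the Haar measure on $G$, and

$$p_\ell(g)\le C_n\|g\|^{-n}\quad\text{for every }n, \tag{7}$$

$$p_\ell(g)>0\quad\text{whenever } g^\dagger\Sigma g>\Sigma. \tag{8}$$

Both are most easily verified in the basis $(u,u')$. There $g'=(X_0-n_V)g$, where

$$X_0=\begin{pmatrix}0&1\\-\Omega&0\end{pmatrix},\qquad n_S=\begin{pmatrix}0&0\\S&0\end{pmatrix},\qquad \Omega=K^2+i\Gamma .$$

For real symmetric $S$ one finds $[X_0,n_S]={\rm diag}(S,-S)$. Modulo the noise directions, $[X_0,[X_0,n_S]]$ equals $-2(n_S^T+i\Gamma n_S)$. A further commutator with ${\rm diag}(1,-1)$ separates $n_S^T$ from $in_S$. The matrices $n_S$, $n_S^T$ and $in_S$ generate the whole Lie algebra of $G$ over the reals. By Hörmander's theorem [12], the forward equation is therefore hypoelliptic and $p_\ell$ is smooth.

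Hypoellipticity and the closed graph theorem bound any solution at the point $(\ell,1)$ by its integral over a fixed neighborhood $(\ell/2,2\ell)\times U$. The equation is invariant under right translations, so

$$p_\ell(g)\le C\int_{\ell/2}^{2\ell}{\rm Prob}\,(M(z)\in Ug)\,dz .$$

The moment bound for $\|M\|$ now gives Eq. (7).

For Eq. (8) we use the standard enlargement of reachable sets from control theory [13]. Let $\mathcal Z$ be the closed semigroup of limits of transfer matrices of nonrandom layers whose thickness tends to zero. It contains all $e^{n_S}$, which correspond to $\delta$-potentials. For invertible real symmetric $Y$,

$$e^{n_{(Y^{-1}-1)/\delta}}\;e^{\delta X_0}\;e^{n_{(Y-1)/\delta}}\to d_Y\equiv{\rm diag}(Y,Y^{-1})\qquad(\delta\to0).$$

For scalar $\omega\to\infty$ and $\theta>0$,

$$d_\omega e^{\theta X_0/\omega^2}d_\omega^{-1}\to\begin{pmatrix}1&\theta\\0&1\end{pmatrix},\qquad d_\omega^{-1}e^{\theta X_0/\omega^2}d_\omega\to\begin{pmatrix}1&0\\-\theta\Omega&1\end{pmatrix}.$$

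The first limit, together with the $e^{n_S}$, generates $Sp(2N,\mathbb R)$. The second then yields the absorbing sheets $\exp[i\theta J\,{\rm diag}(1,0)]$, where $J$ is the symplectic unit.

By Olshanskii's decomposition [14], every $g$ satisfying the condition in Eq. (8) equals $g_0e^{iJh}$, with $g_0\in Sp(2N,\mathbb R)$ and $h$ real and positive definite. Williamson's normal form writes $h$ as a sum of two symplectic transforms of ${\rm diag}(1,0)$. Trotter's product formula thus gives $g\in\mathcal Z$.

The remaining thickness can be filled without changing the limit. Indeed, a uniform layer of thickness $\ell$ with $K^2+V=\omega^4$, conjugated by $d_\omega$, tends to the unit matrix as $\omega\to\infty$ along $\omega^2\ell\in2\pi\mathbb Z$. By the support theorem [15], transfer matrices of nonrandom layers lie in the support of $p_\ell$. Hence so does the whole open set $g^\dagger\Sigma g>\Sigma$, for every $\ell$. Given $g$ in this set, choose a small $\delta$ and a $g'$ with $p_\delta(g')>0$ so close to unity that $gg'^{-1}$ is also in the set. Then $p_\ell(g)=\langle p_\delta(M(\ell-\delta)^{-1}g)\rangle>0$, which proves Eq. (8).

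We return to the basis $(a_-,a_+)$ and derive the upper bounds. Let $E=\binom01$, and let $Z$ be any fixed $2N\times N$ matrix with $Z^TJZ=0$ and $Z^\dagger Z\ge1$. For a slice $g$, uniformly in $Z$,

$${\rm Prob}\left(\|g\|^2\,\|(Z^TgE)^{-1}\|^2>x\right)\le C/x, \tag{9}$$

and the same holds with $g^T$ in place of $g$.

To see this, we may take $Z^\dagger Z=1$ and replace $p_\ell$ by the majorant (7). The majorant is invariant under transposition and under $g\to kg$, where $k$ belongs to the compact group $G\cap U(2N)$. This group acts transitively on the normalized matrices $Z$. Orthonormalizing the columns of $gE$ costs at most a factor $\|g\|$. Thus the quantity in Eq. (9) is at most $\|g\|^4/x_{\min}$, where $x_{\min}$ is the least of the squared singular values $x_j$ of an $N\times N$ block of a Haar distributed $k$.

The $x_j$ have the bounded density ${\rm const}\prod_{i<j}|x_i-x_j|$ on $[0,1]^N$. (This is the invariant measure $\det(1+\zeta^\dagger\zeta)^{-N-1}d\zeta$ on complex symmetric matrices [16], written in the variables $x_j=1/(1+\sigma_j^2)$, where $\sigma_j$ are the singular values of $\zeta$.) Hence ${\rm Prob}(x_{\min}<\delta)\le C\delta$. Since the Haar volume of $\{\|g\|\le\rho\}$ grows polynomially in $\rho$, Eq. (9) follows.

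Now write $M_0g_1E=ZW$ with $Z^\dagger Z=1$, so that $M_{22}=(E^Tg_2Z)W$. The matrix $r_+^*$ is the upper block of $g_2Z(E^Tg_2Z)^{-1}$, and Eq. (9) gives the upper bound in Eq. (4) at once.

By Eq. (5), the upper block of $ZW$ is $t^{-1}(1,-r')g_1E$. Consequently

$$\|W^{-1}\|^2\le\min\left(\tau^2\xi,\ \|M_0\|^2\|g_1\|^2\right),\qquad \xi=\left\|[(1,-r')g_1E]^{-1}\right\|^2 .$$

Put $y=\tau^2/x$ and $\Lambda=\|M_0\|^2/\tau^2$, and note that $1\le\Lambda\le\|M_0\|^4$. Applying Eq. (9) to $g_2$, we get

$${\rm Prob}(T_+>x\,|\,M_0)\le Cy\left\langle\min\left(\xi,\ 1/y,\ \Lambda\|g_1\|^2\right)\right\rangle_{g_1}.$$

Applied to $g_1$, Eq. (9) gives $\langle\min(\xi,s)\rangle\le C(1+\ln s)$ for $s\ge1$. Moreover, $\min(\xi,\Lambda\|g_1\|^2)\le\min(\xi,\Lambda^2)+\|g_1\|^4$. Therefore

$${\rm Prob}(T_+>x\,|\,M_0)\le C\,\Phi_{\ln\|M_0\|}(\tau^2/x). \tag{10}$$

For the lower bounds we parametrize the slices as

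$$g=\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}\begin{pmatrix}(D^T)^{-1}&0\\0&D\end{pmatrix}\begin{pmatrix}1&0\\ \eta&1\end{pmatrix},$$

with complex symmetric $\zeta$ and $\eta$. We keep only the compact set $\|\zeta\|,\|\eta\|\le20$, $\|D^{-1}-30\|\le1$. The incoming waves are obtained from the outgoing ones by the matrix

$$\begin{pmatrix}\zeta&(D^T)^{-1}\\ D^{-1}&-\eta\end{pmatrix},$$

whose singular values on this set are at least 9. Thus Eq. (8) applies, and the density of $(\zeta,\eta,D)$ is bounded below there. Equation (5) gives

$$M_{22}=D_2\left(Qt^{-1}P+t^T\right)D_1,\qquad P=\zeta_1-r',\quad Q=\eta_2+r. \tag{11}$$

Here $\|D_{1,2}\|<1$, and the joint density of $P$ and $Q$ is at least $c$ for $\|P\|,\|Q\|\le19$, *whatever the interior may be*. The uniform measure on this region is invariant under unitary congruences of $P$ and of $Q$. The singular value decomposition therefore allows us to take $t$ diagonal and positive, with $t_{11}=\tau$.

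The inverse of the bracket in Eq. (11) is the upper right block of $\mathcal B^{-1}$, where

$$\mathcal B=\begin{pmatrix}P&-t\\t&Q\end{pmatrix}.$$

Let a tilde denote deletion of the first mode. We restrict the integration to $\|\tilde P-1\|,\|\tilde Q-1\|\le1/2$, with the off-diagonal parts of the first columns of $P$ and $Q$ of length at most $1/10$. The Hermitian part of $\tilde{\mathcal B}$ is then at least $1/2$, so $\|\tilde{\mathcal B}^{-1}\|\le2$. Its inverse has upper right block $\tilde P^{-1}\tilde t\,(\tilde{\mathcal B}^{-1})_{22}$, of norm at most $4\tau$. The Schur complement of $\tilde{\mathcal B}$ thus has the form

$$\begin{pmatrix}p&-b\\b&q\end{pmatrix},\qquad \tau/2\le|b|\le2\tau .$$

The off-diagonal entries are opposite because $\mathcal B^T=\Sigma\mathcal B\Sigma$. The entries $p$ and $q$ differ from $P_{11}$ and $Q_{11}$ by at most $1/50$, and neither these shifts nor $b$ depend on $P_{11}$ or $Q_{11}$. Hence

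$$\|t_+\|\ge\frac{|b|}{|pq+b^2|}, \tag{12}$$

where $p$ and $q$ have a density bounded below for $|p|,|q|\le10$. For $N=1$ no elimination is needed and $b=\tau$.

Suppose that $y=\tau^2/s^2\le1$ and $|p|\ge\max(\tau^2,\sqrt y)$. The right side of Eq. (12) exceeds $s$ when $q$ lies in the disk with center $-b^2/p$ and radius $|b|/(s|p|)$. This disk lies inside $|q|\le6$, and its area is at least $\pi y/(4|p|^2)$. Integration over $p$ up to $|p|=10$ gives at least $c\,\Phi_{\ln(1/\tau)}(y)$. The case $y>1$ follows by monotonicity. Taking $s^2=Nx$, we obtain

$${\rm Prob}(T_+>x\,|\,M_0)\ge c\,\Phi_{\ln(1/\tau)}(\tau^2/x). \tag{13}$$

Here and below we use the fact that $\Phi_\lambda$ is increasing and concave, so that $\Phi_\lambda(sy)/\Phi_\lambda(y)$ lies between $1$ and $s$.

For the reflectance, go back to the original basis and restrict $P$ to $\|P-1\|\le1/2$. Then $\rho=r+t^TP^{-1}t$ has norm at most 3, and

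$$\binom{r_+^*}{1}=g_2\binom1\rho(\eta_2+\rho)^{-1}D_2^{-1}.$$

The norm of this matrix is at least $c\|(\eta_2+\rho)^{-1}\|$. Confining one diagonal element of $\eta_2$ to a disk of radius $1/s$ makes $\|(\eta_2+\rho)^{-1}\|\ge s$, and this has probability at least $c/s^2$ for $s\geq1$. Equation (4) is proved.

It remains to replace the two logarithms in Eqs. (10) and (13) by $L$. For every $\kappa>0$ there are $\alpha,\alpha'>0$ such that

$${\rm Prob}(\tau>e^{-\alpha L})\le Ce^{-\kappa L},\qquad \left\langle 1+\ln\|M_0\|\,;\ \|M_0\|>e^{\alpha'L}\right\rangle\le Ce^{-\kappa L}, \tag{14}$$

where the semicolon restricts the average to the indicated event. The second inequality follows from the moment bound. For the first, divide the interior into slices of unit length, and let $\mu_j>0$ be the least eigenvalue of $g^\dagger\Sigma g-\Sigma$ for the $j$th slice. A positive flux is multiplied by at least $1+\mu_j$ across this slice, so $\tau^2\le\prod_j(1+\mu_j)^{-1}$. The $\mu_j$ are independent and identically distributed. Choose $n$ with $\langle(1+\mu)^{-n}\rangle\le e^{-\kappa-1}$. Markov's inequality then gives the claim with $\alpha=1/(2n)$.

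Outside the exceptional events in Eq. (14), we have $\Phi_{\ln\|M_0\|}\le C\Phi_L$ and $\Phi_L\le C\Phi_{\ln(1/\tau)}$. Since $\Phi_\lambda(\tau^2/x)\le(1+\lambda)\min(1,1/x)$, the exceptional events contribute at most $C(1+L)e^{-\kappa L}\min(1,1/x)$. On the other hand, $\tau\ge1/\|M_0\|$ and the moment bound give

$$\langle\Phi_0(\tau^2/x)\rangle\ge ce^{-\kappa_0L}\min(1,1/x)$$

with a fixed $\kappa_0$. For $\kappa>\kappa_0$ the exceptional contributions can thus be absorbed into the constants, because $\Phi_0\le\Phi_\lambda$. Hence ${\rm Prob}(T_+>x)\asymp\langle\Phi_L(\tau^2/x)\rangle$. Finally, Eq. (6), concavity, and the independence of $g_{1,2}$ from $\tau$ allow us to replace $\tau^2$ by $T_-$. This proves Eq. (3).

Several consequences follow. Multiplying Eq. (3) by $mx^{m-1}$ and integrating, we find

$$\frac{\langle T_+^m\rangle}{\langle T_-^m\rangle}\asymp\frac1{1-m}+\frac{m\left(1-e^{-(1-m)L}\right)}{(1-m)^2},\qquad 0<m<1, \tag{15}$$

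with constants independent of $m$ as well. At fixed $m<1$, therefore, the moments for gain and absorption have the same $L$-dependence up to bounded factors. As $m\to1$ their ratio grows first as $(1-m)^{-2}$ and then, for $1-m\lesssim1/L$, as $L/(1-m)$.

The ratio is bounded above and below for every fixed $m<0$ too. Indeed, the least singular value of the block $M_{22}$ does not exceed the $N$th singular value of $M$, whence $T_+\ge T_-/(16N)$ in every realization. Conversely, Eq. (10) gives $T_+\le C\tau^2$ with conditional probability at least $1/2$, and Eq. (6) completes the comparison.

Next, let $x\ge e^{-\alpha L}$. The estimate (14), applied to the whole layer, shows that $T_-/x\le e^{-\alpha L}$ outside an event whose contribution to $\langle T_-\rangle$ is negligible at large $L$. In this range $\Phi_L(y)\asymp(1+L)y$. For bounded $L$ the same relation holds simply because $T_-/x$ is bounded. Thus

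$${\rm Prob}(T_+>x)\asymp\frac{(1+L)\langle T_-\rangle}{x},\qquad x\ge e^{-\alpha L}. \tag{16}$$

The power law sets in already at exponentially small transmittance. Taking $x=1$, we see that *a long amplifying waveguide transmits more than it receives with a probability of order $L$ times the mean transmittance of the absorbing one*.

The tails also have definite amplitudes,

$$A_T(L)=\lim_{x\to\infty}x\,{\rm Prob}(T_+>x),\qquad A_R(L)=\lim_{x\to\infty}x\,{\rm Prob}(R_+>x).$$

To see that the limits exist, suppose that $M_{22}$ has a single null vector $v$. By symplecticity, $v'=M_{12}v\ne0$ is its left null vector. The variation $M_{22}\to M_{22}+SM_{12}$, with $S$ complex symmetric, changes the determinant to first order by a nonzero multiple of $v'^TSv'$. So $\det M_{22}$ can serve as a local complex coordinate on $G$. Both $T_+$ and $R_+$ are smooth functions divided by $|\det M_{22}|^2$, and the density of $M$ is smooth. The limits therefore exist locally. By the computation leading to Eq. (9), the regions where $\|M\|$ is large or two of the $x_j$ are small contribute an arbitrarily small multiple of $1/x$. Hence the limits exist, with $A_T\asymp(1+L)\langle T_-\rangle$ and $A_R\asymp1$.

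For one mode and weak scattering, the case of Ref. [6], these amplitudes can be calculated exactly. We measure $L$ in units of the scattering length $l_s$ and put $\beta=l_s/l_a$, where $l_a$ is the amplification length. In the RPA the function $\mathcal P^m(R)=\langle T_+^m\delta(R-R_+)\rangle$ obeys [4], [6]

$$\partial_L\mathcal P^m=\left[\partial_RR\left(\partial_R(R-1)^2-2\beta-2m(R-1)\right)+m^2R+m(\beta-1)\right]\mathcal P^m. \tag{17}$$

In this limit $M$ is still a hypoelliptic diffusion on $SL(2,\mathbb C)$, now with noise in $su(1,1)$ and drift proportional to $\Sigma$, and Eq. (7) holds by the same argument. So $R_+/T_+=|M_{12}|^2$ and $1/T_+=|M_{22}|^2$ have a continuous, rapidly decreasing joint density $\Pi$. It follows that

$$\lim_{R\to\infty}R^{2-m}\mathcal P^m(R)=A_m\equiv\int_0^\infty y^{1-m}\,\Pi(y,0)\,dy,$$

and that $A_1=A_T$ and $A_0=A_R$.

As in Refs. [6], [17], we reduce Eq. (17) to Schrödinger form. Substitute

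$$w=\frac{1+R}{1-R},\qquad \mathcal P^m=2^{m-1}|1+w|^{2-m}e^{\beta w/2}\psi .$$

Then $\partial_L\psi=-\mathcal H_{1-m}\psi$ for $R<1$, with initial value $e^{-\beta/2}\delta(w-1)$, where

$$\mathcal H_\nu=-\partial_w(w^2-1)\partial_w+\tfrac14\beta^2(w^2-1)+\nu\beta w,\qquad w>1. \tag{18}$$

For $R>1$ the equation contains $\mathcal H_{m-1}$, acting on the variable $|w|$. Let $f_\nu$ and $\tilde f_\nu$ be the solutions of $(\mathcal H_\nu+s)f=0$ that are regular at $w=1$ and decaying at infinity, respectively. We normalize them by

$$f_\nu(1)=1;\qquad f_\nu\simeq\Delta_\nu(s)\,w^{\nu-1}e^{\beta w/2},\quad \tilde f_\nu\simeq w^{-\nu-1}e^{-\beta w/2}\quad(w\to\infty).$$

This defines $\Delta_\nu(s)$, and the Wronskian $(w^2-1)(f_\nu'\tilde f_\nu-f_\nu\tilde f_\nu')$ equals $\beta\Delta_\nu$.

Take the Laplace transform in $L$, with $s$ large. The density of $r_+$, weighted by $[T_+/(1+R_+)]^m$, solves a hypoelliptic equation on the Riemann sphere with a source only at $r_+=0$. Its transform is therefore smooth at $R=1$ and at $R=\infty$. Boundedness at $R=1$ and the source at $R=0$ give

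$$\hat\psi=\frac{e^{-\beta/2}\,\tilde f_{1-m}(w)}{\beta\Delta_{1-m}}\qquad(R<1).$$

Regularity at $R=\infty$ gives $\hat\psi=Bf_{m-1}(|w|)$ for $R>1$. Continuity at $R=1$ fixes $B=e^{-\beta/2}/(\beta\Delta_{1-m}\Delta_{m-1})$. Letting $R\to\infty$, we arrive at

$$\int_0^\infty e^{-sL}A_T\,dL=\frac{2e^{-\beta}}{\beta\,\Delta_0(s)^2},\qquad \int_0^\infty e^{-sL}A_R\,dL=\frac{2e^{-\beta}}{\beta\,\Delta_1(s)\Delta_{-1}(s)}. \tag{19}$$

These formulas hold for all $\beta>0$.

Lagrange's identity gives $\beta\Delta_\nu'(s)=\int_1^\infty f_\nu\tilde f_\nu\,dw$, that is, $\Delta_\nu'/\Delta_\nu={\rm tr}(\mathcal H_\nu+s)^{-1}$. Hence $\Delta_0(s)=\Delta_0(0)\prod_n(1+s/\varepsilon_n)$, where $0<\varepsilon_0<\varepsilon_1<\dots$ are the eigenvalues of $\mathcal H_0$. Thus $A_T(L)$ is proportional to the density of a sum of independent exponential variables, two with each rate $\varepsilon_n$. In particular,

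$$A_T(L)\simeq\frac{2e^{-\beta}}{\beta\,\Delta_0'(-\varepsilon_0)^2}\;L\,e^{-\varepsilon_0L},\qquad L\to\infty. \tag{20}$$

Since $\mathcal H_0$ is even in $\beta$, the eigenvalue $\varepsilon_0$ is also the decay rate of $\langle T_-\rangle$. Equation (20) therefore has the form (16), with an explicit coefficient. As a further check, at $s=0$ one has $f_{\pm1}=e^{\pm\beta(w-1)/2}$. This gives $\Delta_1(0)=e^{-\beta/2}$, $\Delta_{-1}(0)=0$ and $\Delta_{-1}'(0)=e^{-\beta/2}/\beta^2$. The second formula in Eq. (19) then yields $A_R(\infty)=2\beta$, in agreement with the stationary distribution of Ref. [1].

The meaning of Eq. (3) is clearest from the identity

$$\Phi_L(y)={\rm Prob}\left(y\,\xi_1\min(\xi_2,e^L)>1\right),$$

in which $\xi_1$ and $\xi_2$ are independent and ${\rm Prob}(\xi_i>x)=1/x$ for $x\ge1$. The tail of $T_+$ is that of $T_-$ multiplied by two resonant factors, one from each face of the sample. For a single mode, Eqs. (2) and (5) give $T_+=|t|^2/|rr'-t^2|^2$, where $t$, $r$ and $r'$ now refer to the whole absorbing layer. In a typical realization $r$ and $r'$ are of order unity, and gain is equivalent to absorption. In a resonant one $r$ or $r'$ is close to zero. Either face alone produces an inverse-square tail. The enhancement can be shared between the two faces in a logarithmically large number of ways, and the logarithm is cut off at $|rr'|\sim|t|^2$. This is the origin of the factor $L$ in Eq. (16) and of the double pole in Eq. (19).

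In summary, the inverse-square tails of the transmittance and reflectance are exact properties of the wave equation (1) at any length, disorder, gain and number of modes. The duality between amplification and absorption holds for all moments of order $m<1$. It also governs the resonant realizations that make the higher moments diverge, since their weight is set by the mean transmittance of the absorbing sample. The constants in the general estimates have not been evaluated and need not be uniform as $N\to\infty$ or $\Gamma\to0$. For one mode and weak scattering, the tail amplitudes are given exactly by Eq. (19).

---

[1] P. Pradhan and N. Kumar, Phys. Rev. B **50**, 9644 (1994).

[2] Z. Q. Zhang, Phys. Rev. B **52**, 7960 (1995).

[3] C. W. J. Beenakker, J. C. J. Paasschens, and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996).

[4] J. C. J. Paasschens, T. Sh. Misirpashaev, and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996); cond-mat/9602048.

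[5] T. Sh. Misirpashaev, J. C. J. Paasschens, and C. W. J. Beenakker, cond-mat/9607118.

[6] V. Freilikher, M. Pustilnik, and I. Yurkevich, cond-mat/9605090.

[7] S. K. Joshi and A. M. Jayannavar, Phys. Rev. B **56**, 12038 (1997); K. Kim, cond-mat/9803334.

[8] A. Yamilov and H. Cao, cond-mat/0605280.

[9] Y. V. Fyodorov and J. Meibohm, arXiv:2511.13574; Y. V. Fyodorov, arXiv:2611.21067.

[10] X. Jiang, Q. Li, and C. M. Soukoulis, Phys. Rev. B **59**, R9007 (1999).

[11] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[12] L. Hörmander, Acta Math. **119**, 147 (1967).

[13] V. Jurdjevic and I. Kupka, J. Differential Equations **39**, 186 (1981).

[14] G. I. Olshanskii, Funct. Anal. Appl. **15**, 275 (1981); see also J. Hilgert, Ann. Inst. Fourier **39**, 663 (1989).

[15] D. W. Stroock and S. R. S. Varadhan, in *Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. III (1972), p. 333.

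[16] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, Providence, 1963).

[17] V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Rev. Lett. **73**, 810 (1994).
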